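\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{leme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{fait}[theo]{Fact}
\newtheorem{exem}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newenvironment{preu}{{\flushleft \bf Proof :}}{\hfill $\square$ \vspace{2mm}}

\def\osp{\mathfrak{osp}}
\def\g{\mathfrak{g}}
\def\cN{\mathcal{N}}
\def\tcN{\widetilde{\mathcal{N}}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\IC{\mathrm{IC}}
\def\Res{\mathrm{Res}}
\def\Aut{\mathrm{Aut}\,}
\def\im{\mathrm{Im}\,}
\def\iso{\mathrm{iso}}
\def\ib{{\bar\imath}}
\def\eps{\varepsilon}

\begin{document}

\title{A Springer correspondence for the odd nilpotent cone of $\osp(2n+1,2n)$}
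\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the simple perverse sheaves which occur in the direct image of the constant sheaf under the Springer resolution of the odd nilpotent cone of $\osp(2n+1,2n)$. The answer is a rule on signed Young diagrams, from which we also obtain the number of these sheaves. The rule holds as well for $\osp(m,2n)$ with $m=2n-1$, $2n$ or $2n+2$. The key step is that the mixed Borel subalgebra accounts for the summands attached to every Borel subalgebra whose flag starts with the same parity.
\end{abstract}

\section*{Introduction}

The odd nilpotent cone $\cN_1$ of $\osp(2n+1,2n)$ has a resolution $\pi:\tcN_1\to\cN_1$, built by Gruson and Leidwanger \cite{GL} on the model of Springer's. Leidwanger and Perrin \cite{LP} showed that its fibers may be disconnected or fail to be equidimensional. They also found a two-dimensional fiber above an orbit of codimension 3, so $\pi$ is not semismall. For a reductive Lie algebra, the Springer correspondence gives the list of simple perverse sheaves occurring in the direct image of the constant sheaf \cite{BM}. This list still makes sense for $\pi$, and the aim of this paper is to determine it.

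The candidates are the complexes $\IC_\beta$, where $\beta$ is a \emph{signed diagram}: the diagram of an orbit, with signs which record a local system. In Section \ref{s-red} we define two operations $R_0$ and $R_1$ which remove boxes from signed diagrams by a bracketing rule. We define integers $p(a,b)$ by
$$\sum_{a,b\in\Z} p(a,b)x^ay^b=\prod_{k\geq1}\frac1{(1-x^ky^{k-1})(1-x^{k-1}y^k)(1-x^ky^k)}.$$

\begin{theo}\label{main}
Let $n\geq1$. A shift of $\IC_\beta$ is a direct summand of $\pi_*\C$ if and only if
\begin{itemize}
\item $R_0\beta\neq\beta$, and
\item repeated application of $R_0$ and $R_1$ reduces $\beta$ to a single box with sign $+$.
\end{itemize}
The number of such $\beta$ is $\sum_{j\in\Z}p(n-1-j^2-j,\,n-j^2)$, that is $2,5,15,37,86,\dots$
\end{theo}

By \cite[Theorem 8.6.12]{CG}, these diagrams therefore index the simple modules of the convolution algebra $H^{BM}_*(\tcN_1\times_{\cN_1}\tcN_1)$. This algebra acts on the homology of all the fibers and replaces the group algebra of the Weyl group. We do not compute the multiplicities of the summands.

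A Lie superalgebra has several classes of Borel subalgebras. For $\osp(m,2n)$ they are described by words $w$ in the letters $0$ and $1$, and each gives a proper map $\pi_w$ to $\cN_1$. The resolution $\pi$ comes from the alternating word, which defines the \emph{mixed} Borel subalgebra. Theorem \ref{main} rests on the following property of this word.

\begin{theo}\label{domin}
Assume $2n-1\leq m\leq 2n+2$. Every simple summand of $\pi_{w*}\C$ is, up to shift, a summand for the alternating word, provided that the two words have the same first letter. If $m=2n-1$ or $m=2n+2$, this holds for all words $w$.
\end{theo}

In Sections \ref{s-count} and \ref{s-all} we find, for all $m$ and $n$, the sheaves which occur for at least one word. We do this by counting points over $\F_q$ and letting $q$ grow. In Section \ref{s-mixed} we use the hard Lefschetz theorem to pass to the alternating word. In Section \ref{s-num} we count the summands and list those carried by the three orbits studied in \cite{LP}.

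\section{Reduction of signed diagrams}\label{s-red}

\subsection{Orbits, local systems and Borel subalgebras}

Let $V=V_0\oplus V_1$ have super-dimension $(m,2n)$ and a non-degenerate even form $B$, symmetric on $V_0$ and alternating on $V_1$. The group $G=\mathrm O(V_0)\times\mathrm{Sp}(V_1)$ acts on the odd part $\g_1$ of $\osp(m,2n)$, whose elements are the $X=(u,u^*)$ with $u\in\mathrm{Hom}(V_0,V_1)$. For $i\in\{0,1\}$ we put $\ib=1-i$ and call
$$\mu_i=\dim V_\ib-\dim V_i-i$$
the \emph{$i$-weight}. Note that $\mu_0+\mu_1=-1$.

By Kraft and Procesi \cite{KP}, the $G$-orbits in $\cN_1$ are indexed by Young diagrams whose rows, the Jordan blocks of $X$, are labelled alternately by $0$ and $1$. There are three kinds of rows.
\begin{itemize}
\item Rows of even length come in pairs, one starting with $0$ and one with $1$.
\item Rows of odd length with middle label $1$ come in pairs.
\item Rows of odd length with middle label $0$ are unconstrained. We call them \emph{orthogonal}.
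\end{itemize}
On the multiplicity space of a row of odd length $l$, the form $B(X^{l-1}\cdot,\cdot)$ is non-degenerate. It is symmetric for orthogonal rows and alternating otherwise. So the component group of the stabilizer of $X$ has one factor $\Z/2\Z$ for each length of orthogonal rows.

\begin{defi}
A \emph{signed diagram} is such a diagram together with a sign $\pm$ for each length of orthogonal rows which it contains. The \emph{trivial} diagram is the empty one if $m$ is even, and the single box $0$ with sign $+$ if $m$ is odd.
\end{defi}

Signed diagrams $\beta$ index the simple $G$-equivariant perverse sheaves $\IC_\beta$ on $\cN_1$. We say that $\beta$ \emph{occurs} in a semisimple complex if a shift of $\IC_\beta$ is a direct summand of it. For odd $m$, the element $(-1,-1)\in G$ acts trivially on $\pi_*\C$. Distinct summands of $\pi_*\C$ therefore stay distinct if equivariance is forgotten.

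Let $Z_i$ be the variety of pairs $(X,x)$, where $x\subset V_i$ is an isotropic line and $Xx=0$. Then $X$ induces an odd element of $V'=x^\perp/x$; we mark by a prime all objects attached to $V'$. This gives a smooth map $Z_i\to[\g_1'/G']$. For an equivariant complex $K$ on $\g_1'$, let $f_iK$ be the direct image on $\g_1$ of its inverse image on $Z_i$, shifted by $\dim Z_i-\dim\g_1'$. The functor $f_i$ commutes with Verdier duality and preserves semisimple complexes. It lowers $\mu_i$ by $2$.

For a word $w=i_1\cdots i_r$ put $\cS_w=f_{i_1}\cdots f_{i_r}\mathbf 1$, where $\mathbf 1$ is the sheaf of the trivial diagram. Up to shift this is $\pi_{w*}\C$, where the source of $\pi_w$ parametrizes an element $X$ and an $X$-stable maximal isotropic flag whose steps have parities $i_1,\dots,i_r$. The \emph{mixed} words are
$$1(01)^{n-1},\quad(10)^n,\quad(01)^n,\quad0(10)^n\qquad\text{for }m=2n-1,\ 2n,\ 2n+1,\ 2n+2.$$
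They give resolutions of $\cN_1$ \cite{GL,Mo}, taken twice if $m$ is even. The first letter of the mixed word is the unique $i$ with $\mu_i<0$.

\subsection{Layers and reductions}

Fix $i$. For $j\geq1$, the \emph{layer} $j$ of a signed diagram consists of the rows with exactly $j$ boxes labelled $\ib$. It has
\begin{itemize}
\item $a$ \emph{long} rows, of length $2j+1$,
\item $c$ pairs of rows of length $2j$,
\item $b$ \emph{short} rows, of length $2j-1$.
\end{itemize}
If $i+j$ is even, the long and short rows are orthogonal and we call the layer \emph{orthogonal}. Otherwise we call it \emph{symplectic}. The \emph{state} of the layer is $(a,c,b)$ together with its signs. Put
$$t=\begin{cases}
2\lfloor c/2\rfloor&\text{for a symplectic layer,}\\
c+1&\text{for an orthogonal layer with $ab>0$ whose signs have product $(-1)^{c+1}$,}\\
c&\text{for any other orthogonal layer,}
\end{cases}$$
and $\eps_j=a+c-t$, $\varphi_j=b+c-t$.

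\begin{defi}
If $\eps_j>0$, to \emph{lower} the layer is to replace $(a,c,b)$ by
$$\begin{array}{ll}
(a-1,0,b+1)&\text{if it is orthogonal with }t=0,\\
(a-2,c+1,b)&\text{if it is orthogonal with $t=c+1$, or symplectic with $c$ even,}\\
(a,c-1,b+2)&\text{if it is orthogonal with $t=c>0$, or symplectic with $c$ odd.}
\end{array}$$
A length which persists keeps its sign. If short rows appear in an orthogonal layer which had none, their sign is $(-1)^t$ times the sign which the long rows had.
\end{defi}

Lowering preserves $t$ and $d=a+2c+b$, and changes $(\eps_j,\varphi_j)$ into $(\eps_j-1,\varphi_j+1)$. It is a bijection onto the states with $\varphi_j>0$: the inverse is the same rule with long and short rows exchanged. So the states are partitioned into \emph{strings}, along which $a+c$ runs from $t$ to $d-t$.

Now write, from left to right for $j=1,2,\dots$, first $\varphi_j$ symbols $+$ and then $\eps_j$ symbols $-$. Cancel adjacent pairs $-+$ as long as possible. There remain $\varphi$ symbols $+$ followed by $\eps$ symbols $-$. Lowering the layer of the leftmost remaining $-$ partitions the sequences of states into strings again, as usual for such a bracketing rule.

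The only rows outside the layers are the single boxes labelled $i$. Let $z$ be their number plus $i$. Counting boxes gives
\begin{equation}\label{weight}
\mu_i=\varphi-\eps-z .
\end{equation}

\begin{defi}\label{def-R}
Let $\beta$ be a signed diagram, with numbers $\varphi$, $\eps$ and $z$ as above. The \emph{reduction} $R_i\beta$ is obtained as follows. Lower each layer once for each of its remaining symbols $-$. Then remove single boxes labelled $i$, two at a time, until $z\leq\varphi+1$; their sign is kept if some of them remain. Here $\varphi$ is the number computed on $\beta$.
\end{defi}

\begin{exem}
Let $\beta$ have rows $01010$, $101$, $0$ with signs $-,-,+$. The reductions $R_0,R_1,R_0,R_1$ give in turn
$$(101,101)^-\,(0)^+,\qquad(01,10)\,(0)^+,\qquad(1,1)\,(0)^+,\qquad(0)^+.$$
By Theorem \ref{main}, $\beta$ occurs in $\pi_*\C$ for $\osp(5,4)$.
\end{exem}

\subsection{Trees}

We call $\rho$ an \emph{$i$-root} if $R_i\rho=\rho$, that is if $\eps=0$ and $z\leq\varphi+1$. Every $R_i\beta$ is an $i$-root. The \emph{tree} of $\rho$ is the set $R_i^{-1}(\rho)$. An element of it has \emph{level} $k$ if it has $2k$ more boxes than $\rho$.

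\begin{leme}\label{tree}
Let $\rho$ be an $i$-root of $i$-weight $\lambda$. Then $\lambda\geq-1$. If $\lambda=-1$, the tree of $\rho$ has one element at each level. If $\lambda\geq0$, it has one element at each level $k\leq\lambda$ and two at each level $k>\lambda$.
\end{leme}

\begin{preu}
Let $\Phi$ and $z$ be the values of $\varphi$ and $z$ for $\rho$, so that $\lambda=\Phi-z\geq-1$. An element of the tree is given by a position $\eps\in[0,\Phi]$ on the string of $\rho$, by its own value $z'$ of $z$, and by a sign if $z=0<z'$. By Definition \ref{def-R}, either $z'=z$ and $\eps\leq\lambda+1$, or $z'>z$ and $\eps\in\{\lambda,\lambda+1\}$. The pairs $(\eps,z')$ thus form a \emph{trunk} $(0,z),\dots,(\lambda,z)$ followed by two \emph{branches}
$$(\lambda+1,z+2s)_{s\geq0}\qquad\text{and}\qquad(\lambda,z+2+2s)_{s\geq0}.$$
If $\lambda=-1$, only the first branch exists. If $z=0$, the first branch is missing and the second is doubled by the sign.
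\end{preu}

\begin{rem}
The bracketing is that of Leclerc, Thibon and Vasserot for multisegments \cite{LTV}. The moves in orthogonal layers are those found by Atobe and M\'{\i}nguez \cite{AM} for derivatives of representations of $p$-adic classical groups, in the non self-dual case. Operators like the $f_i$ are studied in \cite{EK,VV2} for quivers with a duality which fixes no vertex. Here both vertices are fixed, and this is why the trees fork.
\end{rem}

\section{Counting points}\label{s-count}

\subsection{Operators on functions}

Let $q$ be an even power of an odd prime, so that $-1$ is a square in $\F_q$. Put $v=q^{-1/2}$, $\gamma=q/(q-1)$ and $[k]=(q^k-1)/(q-1)$. We consider pairs $(V,X)$ over $\F_q$, with $X$ nilpotent and $V_0$ of either discriminant. Their isomorphism classes are given by a diagram and a discriminant for each orthogonal multiplicity space.

Let $H$ be the direct sum, over all super-dimensions, of the spaces of complex functions on these classes. We give it the product
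$$\langle g,h\rangle=q^{\dim G}\sum_X g(X)\overline{h(X)}/|\Aut X|.$$
Let $[X]$ be the unit vector which is a positive multiple of the characteristic function of $X$. For a signed diagram $\beta$, let $E_\beta$ be the normalized sum of the vectors $\pm[X]$ having this diagram. The coefficient has a factor $-1$ for each length with sign $-$ and non-square discriminant. The $E_\beta$ form an orthonormal basis whose index set does not depend on $q$. Limits for $q\to\infty$ are taken in this basis.

Let $u$ be the dimension of the variety of isotropic lines in $V_i$. Define
$$(f_ig)(X)=v^{u+\dim V_\ib}\sum_{x}g(X|_{x^\perp/x}),$$
the sum being over the isotropic lines $x\subset V_i\cap\ker X$. Let $e_i$ be the adjoint of $f_i$.

Given $(V',X')$, add to $V_i'$ a hyperbolic plane $\mathbb H$ containing an isotropic vector $x$. The elements which kill $x$ and induce $X'$ are the $X'_\ell$, for $\ell\in V_\ib^*$, where $X'_\ell=X'+\ell(\cdot)x$ on $V_\ib$.

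\begin{leme}\label{entry}
We have $(e_ig)(X')=\gamma v^{\dim V_\ib-u}\sum_\ell g(X'_\ell)$ and
$$\langle f_i[X'],[X]\rangle=(\gamma\,\mathsf n\,\mathsf P)^{1/2}.$$
Here $\mathsf n$ is the number of lines $x$ with $X|_{x^\perp/x}\simeq X'$, and $\mathsf P$ is the proportion of forms $\ell$ with $X'_\ell\simeq X$. Moreover
\begin{equation}\label{cross}
e_if_\ib=q^{-1}f_\ib\, e_i .
\end{equation}
\end{leme}

\begin{preu}
The stabilizer of the line $x$ has order $(q-1)q^u|G'(\F_q)|$, and $\dim G-\dim G'=2u+1$. Counting the pairs $(X,x)$ in two ways gives
$$\frac{\mathsf n}{|\Aut X|}=\frac{q^{\dim V_\ib}\,\mathsf P}{(q-1)q^u|\Aut X'|},$$
whence the first two formulas. Both sides of (\ref{cross}) are sums over an isotropic line $x'\subset V_\ib\cap\ker X$ and a linear form on $x'^\perp/x'$. On the left each term appears $q$ times, once for each extension of the form to $V_\ib/x'$. The normalizing factor on the left is $q^{-2}$ times that on the right.
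\end{preu}

\subsection{Separation of the layers}

Fix $i$ and write $f=f_i$, $e=e_i$, $\mu=\mu_i$. Let $\cT$ have as orthonormal basis the classes of non-degenerate spaces $T$ of the same symmetry as $V_i$. Let $f_{(0)}$ send $T$ to $(\gamma\,\iso(T\oplus\mathbb H))^{1/2}\,(T\oplus\mathbb H)$, where $\iso$ counts isotropic lines.

For $j\geq1$, let $\cL_j$ have as orthonormal basis the classes of pairs $S\subset W$. Here $W$ is a non-degenerate space, orthogonal or symplectic according to the layer $j$, and $S$ is any subspace. Put $\omega_j=\dim S-\dim W/S$. Let $f_{(j)}$ have the entry
$$(q^{1-\dim S}n_1n_2)^{1/2}$$
from $S$ to a hyperplane $\tilde S$ of $S$. Here $n_1$ counts the hyperplanes of $S$ conjugate to $\tilde S$ under the isometries of $W$, and $n_2$ counts the conjugates of $S$ which contain $\tilde S$. All other entries are zero.

\begin{leme}\label{tensor}
We have $H=\cT\otimes\cL_1\otimes\cL_2\otimes\cdots$, where $W=0$ in almost all factors, and
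$$f=\sum_{j\geq0}v^{\,\omega_{j+1}+\omega_{j+2}+\cdots}f_{(j)}.$$
The space $T$ is the multiplicity space of the single boxes $i$. In the factor $\cL_j$, the radical $S\cap S^\perp$ has dimension $c$. The quotients of $S$ and $S^\perp$ by this radical are the multiplicity spaces of the short and of the long rows of the layer $j$.
\end{leme}

\begin{preu}
Let $\xi:V_\ib\to V_i$ be the restriction of $X$. Put $N=X^2|_{V_\ib}$, $K=\ker N$ and $S=\ker\xi\subset K$. The form pulled back by $\xi$ is $\pm B(N\cdot,\cdot)$. The radical of $\im\xi$ is $R=\xi(K)\simeq K/S$; put $T=(\im\xi)^\perp/R$. By Witt's theorem, the class of $(V,X)$ is equivalent to the classes of $(V_\ib,N,S)$ and of $T$.

Filter $K$ by the $K\cap\im N^{j-1}$. The graded pieces $W_j$ are the multiplicity spaces of $N$, and their forms determine $(V_\ib,N)$. The centralizer of $N$ acts on $K$ through the full group of filtered automorphisms which are isometries on the $W_j$. So the class of $(V_\ib,N,S)$ is equivalent to the classes of the graded pieces $S_j\subset W_j$. A Jordan basis of $X$ identifies these with the layers as stated.

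Let $s=\dim S$ and $r=\dim K/S$. Passing from $X$ to $X_\ell$ does not change $N$, and replaces $S$ by $S\cap\ker\ell$. In the other direction, the kernel of $X$ on $V_i$ is $(\im\xi)^\perp\simeq R\oplus T$. We apply Lemma \ref{entry} in the two possible cases.

If $\ell$ vanishes on $S$, then $T$ becomes $T\oplus\mathbb H$. Here $\mathsf P=q^{-s}$ and $\mathsf n=q^{r}\iso(T\oplus\mathbb H)$, the lines being those not contained in $R$. This gives the term $j=0$.

Otherwise $T$ is unchanged, and each hyperplane $\tilde S$ of $S$ is obtained with probability $(q-1)q^{-s}$. The relevant lines are now those of $K/\tilde S$. The squared entry is thus $q^{1-s}n_1n_2$, with $n_1,n_2$ counted in $K$. Exactly one graded piece changes, say $S_j$. The numbers $n_1$ and $n_2$ are those computed in $W_j$, multiplied respectively by $\prod_{l<j}|S_l|$ and $\prod_{l>j}|W_l/S_l|$. This gives the term $j$.
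\end{preu}

We have $\iso(T\oplus\mathbb H)=q\,\iso(T)+1+q^{z}$. Hence $ef-qfe=\gamma(1+q^z)$ on $\cT$. On $\cL_j$, the operator $f_{(j)}$ is $q^{(1-\dim S)/2}$ times the incidence operator between the Grassmannians of $W$, restricted to invariant functions. The commutator of the incidence operator with its adjoint is $[\dim S]-[\dim W/S]$. Hence $ef-qfe=\gamma(1-q^{-\omega_j})$ on $\cL_j$. In the tensor product the mixed terms cancel and the others telescope. By (\ref{weight}) we get on $H$
\begin{equation}\label{comm}
e_if_i-qf_ie_i=\gamma(1+q^{-\mu_i}).
\end{equation}
Relations such as (\ref{cross}) and (\ref{comm}) appear for Hall modules in \cite{Y}.

A \emph{chain} of highest weight $\nu$ is the span of the vectors $f^kx$, where $x$ has weight $\nu$ and $ex=0$. As $e$ and $f$ are adjoint, any graded subspace stable under both is an orthogonal sum of chains. By induction on $k$,
\begin{equation}\label{norm}
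|f^{k+1}x|^2=\gamma\,[k+1]\,(1\pm q^{k-\nu})\,|f^kx|^2,
\end{equation}
with the sign $+$ in $H$ and the sign $-$ in the $\cL_j$. In particular $f$ is injective on $H$. We denote by $H^\nu$ the sum of the chains of highest weight $\nu$ in $H$, and by $\Pi_\nu$ the orthogonal projection onto it. This projection commutes with $e$ and $f$.

\subsection{The limit for large $q$}

The space $\cL_j$ has a signed basis indexed by the states of the layer, defined like the $E_\beta$.

\begin{leme}\label{strings}
The space $\cL_j$ is an orthogonal sum of chains whose unit vectors $f^kx/|f^kx|$ tend to the basis vectors along the strings. The same holds for $\cL_1\otimes\cL_2\otimes\cdots$ and the strings of the bracketing rule.
\end{leme}

\begin{preu}
Fix $d=\dim W>0$ and let $k=a+c$. Let $P_t$ be the projection onto the chains of highest weight $d-2t$. These chains live in $t\leq k\leq d-t$. Their number equals the number of strings with invariant $t$, since both are determined by the dimensions of the weight spaces. Put $\bar f=v^kf$. By (\ref{norm}), $\bar f$ multiplies norms on $\im P_t$ by $v^t(1+o(1))$ when $k<d-t$.

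There are three ways to add a vector to $U=S^\perp$. The vector may pair non-trivially with the radical of $U$. If it does not, it gives an anisotropic or an isotropic line of $S/(S\cap U)$. In the orthogonal case the counts are as follows.
$$\begin{array}{c|c|c|c}
\text{new triple}&n_1&n_2&\text{entry of }\bar f\\ \hline
(a+2,c-1,b)&\sim q^{b+c-1}&\sim q^a&\sim v^c\\
(a+1,c,b-1)&O(q^{b-1})&O(q^a)&O(v^{2c})\\
(a,c+1,b-2)&\sim q^{b-2}&\sim q^{a+c}&\sim v^{c+1}
\end{array}$$
The first and third moves preserve discriminants. There are two exceptions to the table: $n_2=2$ in the first line if $a=0$, and $n_1$ is $2$ or $0$ in the third line if $b=2$. These exceptions disappear in the signed basis. There, the first and third entries have the stated equivalents when the signs present in both states agree, and are of smaller order otherwise. In the symplectic case the second move does not exist, and the other two entries are $\sim v^{c-1}$ and $\sim v^{c}$.

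We prove by induction on $s$ that $P_sE_\beta\to0$ for every state $\beta$ with $t>s$. Comparing dimensions then shows, at each step, that $P_sE_\beta-E_\beta\to0$ for the states with $t=s$.

In the orthogonal case, $\im P_0$ consists of the functions which depend only on $W$. A general subspace is non-degenerate, and for $0<k<d$ its two possible discriminants are asymptotically equally frequent. So the chains of $\im P_0$ tend to the two strings with $t=0$. This settles $s=0$.

In the remaining cases we have $s<t\leq d-k$, so it suffices to show that $P_s\bar fE_\beta=o(v^s)$. In the symplectic case $s$ is even and $c\geq s+2$, and all entries of $\bar fE_\beta$ are $o(v^s)$. The same is true in the orthogonal case if $c>s$. There remains the orthogonal case with $c=s\geq1$ and $t=s+1$. Then $\bar fE_\beta=v^s(E_{\beta'}+o(1))$, where $\beta'$ is the triple $(a+2,s-1,b)$ with the same signs. This state has $t=s-1$, so $P_sE_{\beta'}\to0$ by induction.

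Let now $\beta,\beta'$ be consecutive on a string not yet treated. The entry between them is $\sim v^t$. The one with the larger $c$ meets only entries which are $O(v^t)$, so either $\bar fE_\beta$ or $\bar f^*E_{\beta'}$ is $O(v^t)$. It follows that $\langle\bar fP_tE_\beta,E_{\beta'}\rangle\sim v^t$, and therefore $v^{-t}\bar fP_tE_\beta\to E_{\beta'}$. We obtain the required chains by orthonormalizing the projections of the first vectors of the strings.

Finally, on a finite chain $\gamma^{-1/2}f$ is the generator $F$ of $U_v(\mathfrak{sl}_2)$, written in an orthonormal basis. The formula of Lemma \ref{tensor} is the coproduct $F\otimes K+1\otimes F$. The last assertion is thus the tensor product rule for crystal bases \cite[Theorem 1]{Ka}.
\end{preu}

\begin{prop}\label{limit}
Let $\rho$ be an $i$-root of weight $\lambda$. Let $x_k$ be the normalized sum of the $E_\beta$, for $\beta$ of level $k$ in its tree. Then $\Pi_\lambda x_k-x_k\to0$, and $f^k\Pi_\lambda E_\rho/|f^k\Pi_\lambda E_\rho|\to x_k$. Moreover, for $\lambda\geq0$, the chains of highest weight $\lambda$ and those of highest weight $-\lambda-2$ are both as numerous as the roots of weight $\lambda$.
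\end{prop}

Here and below, the counts are made with $\dim V_\ib$ fixed.

\begin{preu}
Let $y_0,\dots,y_\Phi$ be the unit vectors of the chain which tends to the string of $\rho$, and put $y_{\Phi+1}=0$. Write $E_{z'}$ for a signed basis vector of $\cT$. For $E_{z'}\otimes y_\eps$ of weight $\mu=\Phi-2\eps-z'$, Lemma \ref{tensor} and (\ref{norm}) give
$$f(E_{z'}\otimes y_\eps)=q^{-\mu/2}(E_{z'+2}+o(1))\otimes y_\eps+q^{\eps/2}(1+o(1))\,E_{z'}\otimes y_{\eps+1}.$$
Here $E_{z'+2}$ has the same sign as $E_{z'}$, and stands for the sum of the two signed vectors if $z'=0$.

We use the description of the tree in the proof of Lemma \ref{tree}. At the levels $k<\lambda$ the second term dominates. At the level $\lambda$ we have $-\mu=\eps$, and we get the sum of the first vectors of the two branches. On the branches $-\mu>\eps$ and the first term dominates. Let $\tilde x_k$ be defined like $x_k$, using the $y_\eps$. In all cases
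$$f\tilde x_k=\sigma_k(\tilde x_{k+1}+o(1)),\qquad\sigma_k^2=q^k+q^{2k-\lambda}.$$
By (\ref{norm}), $\sigma_k$ is equivalent to the factor by which $f$ multiplies norms on $H^\lambda$. So if $\tilde x_k$ tends to $H^\lambda$, then $\Pi_\lambda\tilde x_{k+1}$ has norm tending to $1$, and $\tilde x_{k+1}$ tends to $H^\lambda$ too.

It remains to treat $k=0$, which we do by descending induction on $\lambda$. The diagrams of weight $\lambda\geq-1$ which are not roots lie on trunks of higher trees. So their basis vectors tend to $\im f$. Their number is the dimension of the space of weight $\lambda+2$, hence that of $\im f$ in weight $\lambda$. Therefore the roots tend to $(\im f)^\perp=\ker e$. The last assertion follows from Lemma \ref{tree} and the injectivity of $f$.
\end{preu}

\section{Summands for all Borel subalgebras}\label{s-all}

\subsection{Traces of Frobenius}

For given $V$, the summands of the $\cS_w$ are the same over $\C$ and in large characteristic \cite[\S6]{BBD}. So we work from now on over $\overline\F_p$ with $p$ odd, and identify $\overline{\mathbb Q}_\ell$ with $\C$. We normalize $\IC_\beta$ and $f_i$ to be pure of weight $0$ over $\F_{p^2}$.

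Let $\Res_iK$ be the direct image with compact supports of $K$ along $\{X:Xx=0\}\to\g_1'$, for a fixed line $x$. This is a hyperbolic restriction, so it preserves purity \cite{Br}. On trace functions, $f_i$ acts by $\pm f_i$, and $\Res_i$ acts by a non-zero multiple of $e_i$.

Let $\tau_\beta\in H$ be the trace function of $\IC_\beta$, multiplied by $(-1)^{\dim\cO}$, where $\cO$ is the orbit of $\beta$. On a smaller orbit $\cO'$, purity and the support condition bound $\tau_\beta$ by $O(v^{\dim\cO'+1})$. Hence
$$\tau_\beta=E_\beta+o(1).$$

\begin{fait}\label{nocancel}
There is a sequence of values $q\to\infty$ along which the following holds, for every complex $C$ obtained from some $\IC_\alpha$ by the functors $f_i$ and $\Res_i$. If $\beta$ does not occur in $C$, the coefficient of $\tau_\beta$ in the trace of $C$ is zero. If it occurs, the modulus of this coefficient is $\sim c\,q^{r/2}$. Here $r$ is the largest integer such that ${}^pH^r(C)$ contains $\IC_\beta$, and $c$ is its multiplicity there.
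\end{fait}

Indeed, ${}^pH^r(C)$ is pure of weight $r$. The Frobenius of $\F_{p^2}$ acts on its multiplicity spaces with eigenvalues $p^r\omega$, where $|\omega|=1$. By compactness and a diagonal argument, there is a sequence $s\to\infty$ with $\omega^s\to1$ for all these countably many $\omega$. We take $q=p^{2s}$. Each assertion below on a given weight space is meant for $q$ large in this sequence.

\subsection{Trees of sheaves}

Fix $i$, the dimension of $V_\ib$ and the parity of that of $V_i$. The weights then lie in one class modulo $2$. For $\lambda\geq-1$ in this class, let $\Sigma_\lambda$ be the set of diagrams which occur in some $f^k\IC_\alpha$ with $k\geq0$ and $\mu(\alpha)\geq\lambda$. Let $F_\lambda$ be the span of the $\tau_\beta$ for $\beta\in\Sigma_\lambda$.

\begin{leme}\label{filt}
The space $F_\lambda$ is the sum of the $H^\nu$ with $|\nu+1|\geq\lambda+1$. The set $\Sigma_\lambda$ consists of the diagrams whose $i$-root has weight at least $\lambda$.
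\end{leme}

\begin{preu}
Clearly $F_\lambda$ is stable under $f$. We check that it is stable under $e$, by descending induction on the weight. There is nothing to prove for $\beta$ of weight at least $\lambda$. Any other $\beta\in\Sigma_\lambda$ occurs in $f\IC_\alpha$ for some $\alpha\in\Sigma_\lambda$. By (\ref{comm}) and induction, $ef\tau_\alpha\in F_\lambda$. By Fact \ref{nocancel}, every diagram occurring in $\Res f\IC_\alpha$ lies in $\Sigma_\lambda$. This applies to those occurring in $\Res\,\IC_\beta$, so $e\tau_\beta\in F_\lambda$. Thus $F_\lambda$ is a sum of chains.

We now argue by descending induction on $\lambda$. The space $F_\lambda$ contains $F_{\lambda+2}$ and $H^\lambda$. For $\lambda=-1$ this proves the first assertion, so let $\lambda\geq0$. We must show that $F_\lambda$ has no chain of highest weight strictly between $-\lambda-2$ and $\lambda$, and that it contains $H^{-\lambda-2}$.

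Let $\rho$ be a root of weight $\lambda$, and let $M$ be the number of these roots. We have $\tau_\rho-\Pi_\lambda\tau_\rho\in F_{\lambda+2}$. By (\ref{norm}), the squared distance from $f^k\tau_\rho$ to $F_{\lambda+2}$ is equivalent to
$$q^{k(k-1)/2}\prod_{0\leq r<k}(1+q^{r-\lambda}).$$
On the other hand, $f^k\IC_\rho$ is the tensor product of a self-dual complex with the cohomology of the flag variety of a $k$-dimensional space, centred in degree $0$. So each diagram which occurs in it has a coefficient of squared modulus at least $(1+o(1))q^{k(k-1)/2}$.

For $k\leq\lambda$, it follows that only one diagram outside $\Sigma_{\lambda+2}$ occurs in $f^k\IC_\rho$. Hence $F_\lambda/F_{\lambda+2}$ has dimension at most $M$ in weight $\lambda-2k$. It is therefore filled by $H^\lambda$ in that weight.

For $k=\lambda+1$, the normalized vector $f^k\Pi_\lambda\tau_\rho\in F_\lambda$ tends to $x_k$, by Proposition \ref{limit}. So both diagrams of level $k$ in the tree of $\rho$ lie in $\Sigma_\lambda$. They do not lie in $\Sigma_{\lambda+2}$. Hence $F_\lambda/F_{\lambda+2}$ has dimension at least $2M$ in weight $-\lambda-2$, and it contains all $M$ chains starting there.

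Finally, let $\beta$ have a root of weight $\lambda'<\lambda$. By Proposition \ref{limit}, the projection of $\tau_\beta$ to $H^{\lambda'}$ does not tend to $0$, so $\beta\notin\Sigma_\lambda$. The second assertion follows by comparing dimensions.
\end{preu}

\begin{prop}\label{branch}
(i) An $i$-root occurs in no complex $f_i\IC_\alpha$.

(ii) Let $\beta$ have level $k$ in the tree of the $i$-root $\rho$. Then $\beta$ occurs in $f_i^k\IC_\rho$, and $\rho$ occurs in $\Res_i^k\IC_\beta$.
\end{prop}

\begin{preu}
Let $\lambda$ be the weight of $\rho$. By Lemma \ref{filt} we have $\rho\notin\Sigma_{\lambda+2}$, which is (i). Let $(L_\beta)$ be the basis dual to $(\tau_\beta)$, so that $L_\beta=E_\beta+o(1)$. Both $L_\beta$ and $L_\rho$ are orthogonal to $F_{\lambda+2}$. In particular $L_\rho\in H^\lambda$. The two coefficients to be considered are
$$\langle f^k\tau_\rho,L_\beta\rangle=\langle f^k\Pi_\lambda\tau_\rho,L_\beta\rangle\qquad\text{and}\qquad\langle e^k\tau_\beta,L_\rho\rangle=\langle\tau_\beta,f^kL_\rho\rangle.$$
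After normalization, $f^k\Pi_\lambda\tau_\rho$ and $f^kL_\rho$ tend to $x_k$. So both coefficients are non-zero.
\end{preu}

Let $\cP$ be the set of signed diagrams which occur in at least one $\cS_w$. Let $F$ be the span of the $\tau_\beta$ for $\beta\in\cP$.

\begin{theo}\label{all}
The set $\cP$ is a union of trees, for $i=0$ and for $i=1$. A signed diagram lies in $\cP$ if and only if repeated application of $R_0$ and $R_1$ reduces it to the trivial diagram. The order of the reductions does not matter.
\end{theo}

\begin{preu}
If $\alpha\in\cP$, the diagrams occurring in $f_i\IC_\alpha$ lie in $\cP$. By (\ref{cross}) and (\ref{comm}), the trace of $\Res_i\cS_w$ is a combination of traces of complexes $\cS_{w'}$. By Fact \ref{nocancel}, the diagrams occurring in $\Res_i\IC_\alpha$ thus lie in $\cP$ too. Proposition \ref{branch}(ii) now shows that $\beta\in\cP$ if and only if $R_i\beta\in\cP$. By Proposition \ref{branch}(i), an element of $\cP$ which is fixed by both reductions is trivial.
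\end{preu}

The proof also shows that $F$ is stable under all $e_i$ and $f_i$.

\begin{leme}\label{shift}
Let $\beta\in\cP$ satisfy $\mu_i(\beta)\leq-3$. There is $\alpha\in\cP$ such that $\beta$ occurs in $f_i\IC_\alpha$ in a non-zero perverse degree.
\end{leme}

\begin{preu}
Let now $(L_\alpha)_{\alpha\in\cP}$ be the basis of $F$ dual to the $\tau_\alpha$. The coordinates of $eL_\beta$ in this basis are, up to conjugation, the coefficients of $\tau_\beta$ in the $f\tau_\alpha$. If the lemma were false, they would be bounded, by Fact \ref{nocancel}.

Let $\lambda\geq-1$ be the weight of the root of $\beta$. By Proposition \ref{limit}, $|\Pi_\lambda L_\beta|$ is bounded away from $0$. By (\ref{norm}), $e$ multiplies squared norms on $H^\lambda$, in the weight $\mu$ of $\beta$, by at least $q^{-\mu-2}\geq q$. Hence $|eL_\beta|\to\infty$, a contradiction.
\end{preu}

\begin{rem}
The space $\g_1$ is the part of degree one of a $\Z/4\Z$-grading of $\mathfrak{sl}(m+2n)$. For cyclic gradings, Lusztig and Yun \cite{LY} decompose the category of equivariant sheaves on the nilpotent cone into blocks and give an algorithm for the stalks. Cuspidal character sheaves are studied in \cite{LVX}. These works do not list the summands of a given resolution, and we do not use them.
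\end{rem}

\section{The mixed Borel subalgebra}\label{s-mixed}

The next lemma allows us to exchange two letters of a word without losing a summand.

\begin{leme}\label{exchange}
Assume that $\delta$ occurs in $f_\ib K$ in a non-zero perverse degree, where $K$ is a simple perverse sheaf. Then every diagram which occurs in $f_if_i\IC_\delta$ occurs in $f_if_\ib f_iK$.
\end{leme}

\begin{preu}
The first Chern classes $y_1,y_2,\dots$ of the successive lines of the flag act by natural transformations of degree $2$ on any composite of the functors $f_0$ and $f_1$. We need two of the quiver Hecke relations (cf.\ \cite{VV1}), and we recall their origin.

(a) The space defining $f_if_i$ is a $\mathbb P^1$-bundle over the space defined by isotropic planes. Integration along this bundle gives a natural transformation $\partial$ of $f_if_i$, with
$$\partial g-s(g)\partial=\frac{g-s(g)}{y_1-y_2}$$
for every polynomial $g$, where $s$ exchanges $y_1$ and $y_2$. The involution $1-(y_1-y_2)\partial$ conjugates $g$ into $s(g)$.

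(b) The endomorphism $(y_1-y_2)^2$ of $f_if_\ib$ factors through $f_\ib f_i$. To see this, consider isotropic lines $x\subset V_i$ and $x'\subset V_\ib$, and elements $X$ preserving $x\oplus x'$. The two functors are defined by the conditions $Xx=0$ and $Xx'=0$ respectively. The intersection of these two spaces is a smooth divisor in each, of class $\pm(y_1-y_2)$. All three spaces are smooth over the stack attached to $(x\oplus x')^\perp/(x\oplus x')$. Restriction to the intersection, followed by the Gysin map, gives a morphism in each direction. The composite of the two is $\pm(y_1-y_2)^2$.

Suppose that $\beta$ does not occur in $f_if_\ib f_iK$. Consider the functor
$$M(C)=\bigoplus_r\mathrm{Hom}(\IC_\beta,{}^pH^r(C)).$$
By (b), $(y_2-y_3)^2$ acts by zero on $M(f_if_if_\ib K)$. By (a), so does $(y_1-y_3)^2$, and hence so does
$$(y_1-y_3)^2\,\partial-\partial\,(y_2-y_3)^2=y_1+y_2-2y_3 .$$

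The class $y$ of the line defining $f_\ib$ is the opposite of a relatively ample class. By the relative hard Lefschetz theorem \cite[5.4.10]{BBD} and the assumption on $\delta$, it acts non-trivially on the $\IC_\delta$-isotypic part of the perverse cohomology of $f_\ib K$. By the decomposition theorem, there are an integer $a$ and morphisms
$$\iota:\IC_\delta[a]\to f_\ib K,\qquad\kappa:f_\ib K\to\IC_\delta[a-2]$$
with $\kappa y\iota=\mathrm{id}$. We have $\kappa\iota=0$, since a perverse sheaf has no endomorphism of negative degree.

Apply $f_if_i$ and then $M$. The class $y$ becomes $y_3$, while $y_1$ and $y_2$ commute with $\kappa$ by naturality. On $M(f_if_i\IC_\delta)$ we obtain
$$\mathrm{id}=\kappa\,y_3\,\iota=\tfrac12\,\kappa\,(y_1+y_2)\,\iota=\tfrac12\,(y_1+y_2)\,\kappa\iota=0.$$
So $\beta$ does not occur in $f_if_i\IC_\delta$.
\end{preu}

\begin{theo}\label{mixed}
Assume $2n-1\leq m\leq2n+2$, and let $w$ be the mixed word, assumed non-empty. Let $i$ be its first letter. A signed diagram $\beta$ occurs in $\cS_w$ if and only if $\beta\in\cP$ and $R_i\beta\neq\beta$.
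\end{theo}

\begin{preu}
The conditions are necessary by Proposition \ref{branch}(i). We prove that they are sufficient by induction on the length of $w$. Write $w=iw'$. By Proposition \ref{branch}(ii) and Theorem \ref{all}, $\beta$ occurs in $f_i\IC_\alpha$ for some $\alpha\in\cP$. If $w'$ is empty, then $\alpha$ is trivial and we are done. Otherwise $w'$ is the mixed word for the size of $\alpha$, and it starts with $\ib$. If $\alpha$ is not an $\ib$-root, it occurs in $\cS_{w'}$ by induction, and we are done again.

Assume that $\alpha$ is an $\ib$-root. Its $\ib$-weight is negative, hence equal to $-1$ by Lemma \ref{tree}. As $\alpha$ is not trivial, it is not an $i$-root. So it occurs in $f_i\IC_\delta$ for some $\delta\in\cP$, and $\mu_\ib(\delta)=-3$. By Lemma \ref{shift}, $\delta$ occurs in a non-zero degree in $f_\ib\IC_\eta$ for some $\eta\in\cP$.

Now $\beta$ occurs in $f_if_i\IC_\delta$, hence in $f_if_\ib f_i\IC_\eta$ by Lemma \ref{exchange}. So it occurs in $f_i\IC_{\alpha'}$ for some $\alpha'$ occurring in $f_\ib f_i\IC_\eta$. This $\alpha'$ lies in $\cP$, and it is not an $\ib$-root by Proposition \ref{branch}(i). By induction it occurs in $\cS_{w'}$, and $\beta$ occurs in $\cS_w$.
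\end{preu}

Together with Theorem \ref{all}, this proves the first assertion of Theorem \ref{main}. It also proves Theorem \ref{domin}. Indeed, a diagram which occurs for a word starting with $i$ is not an $i$-root. If $m=2n-1$ or $2n+2$, then $\mu_i=-2$ and there is no $i$-root at all.

\section{Number of summands, and the orbits $\cO_1$, $\cO_2$ and $\cO_3$}\label{s-num}

\begin{prop}\label{number}
The number of elements of $\cP$ of size $(2a+1,2b)$ is
$$\sum_{j\in\Z}p(a-j^2-j,\,b-j^2).$$
\end{prop}

\begin{preu}
We restrict $F$ to odd $m$. We give weight $x_0^ax_1^b$ to the size $(2a+1,2b)$, and write $\mathrm{ch}\,F$ for the resulting series. The space $F$ is an orthogonal sum of submodules, each generated by a vector killed by $e_0$ and $e_1$. Let $h$ be the series which counts these generators.

By (\ref{cross}) and (\ref{comm}), the Gram matrix of the monomials in $f_0,f_1$ applied to such a generator is, up to scalars, that of the Shapovalov form of $U_v(\widehat{\mathfrak{sl}}_2)$. The highest weight is given by $K_i^2=-v^{2\mu_i}$. Up to non-zero factors, the Shapovalov determinant is a product of terms
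$$K_\alpha^2\,v^{2(\varrho,\alpha)}-v^{r(\alpha,\alpha)},$$
where $\alpha$ is a positive root, $r\geq1$ and $(\varrho,\alpha)$ is the height of $\alpha$ \cite[4.1.16]{Jo}. A real root has odd height, so that $K_\alpha^2<0$ and the term is non-zero. For the imaginary root $k(\alpha_0+\alpha_1)$ the term is $v^{2k}-1$, since $\mu_0+\mu_1=-1$. So each submodule has the character of a Verma module, and
$$h=\mathrm{ch}\,F\cdot\prod_{\alpha>0}(1-x^\alpha),\qquad\prod_{\alpha>0}(1-x^\alpha)^{-1}=\sum p(a,b)x_0^ax_1^b.$$

Let $s_i$ be the reflection which changes $\mu_i$ into $-\mu_i-2$ and fixes $\dim V_\ib$. Since $\cP$ is a union of trees, Lemma \ref{tree} shows that $(1-x_i)\,\mathrm{ch}\,F$ is invariant under $s_i$. The linear part of $s_i$ permutes the positive roots other than $\alpha_i$. So $h$ is invariant under $s_0$ and $s_1$.

If $\mu_i\leq-2$, then $s_i$ decreases the size. It therefore suffices to compute $h$ where $\mu_0,\mu_1\geq-1$. There, a non-trivial $\beta\in\cP$ is not an $i$-root for some $i$, and Lemma \ref{filt} gives $\tau_\beta\in\im f_i$. A vector of $F$ of non-trivial size which is killed by $e_0$ and $e_1$ is thus orthogonal to $F$, and is zero. Hence $h$ is the sum over the orbit of $(a,b)=(0,0)$. This orbit is $\{(j^2+j,j^2):j\in\Z\}$.
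\end{preu}

By Theorem \ref{mixed}, the summands of $\pi_*\C$ for $\osp(2n+1,2n)$ are the elements of $\cP$ of $0$-weight $-1$ which are not $0$-roots. They lie on trunks. So they are in bijection with the elements of $\cP$ one level closer to the root, that is with all those of size $(2n-1,2n)$. This completes the proof of Theorem \ref{main}.

\medskip

Let $n\geq2$. The orbits $\cO_1$, $\cO_2$ and $\cO_3$ of \cite{LP} have codimensions $1$, $2$ and $3$. Their rows have lengths $(4n-1,1,1)$, $(4n-3,3,1)$ and $(4n-3,2,2)$, and all those of odd length are orthogonal. We list the signs by decreasing length.

\begin{prop}
No simple summand of $\pi_*\C$ has support $\overline{\cO_1}$. Those with support $\overline{\cO_2}$ have the signs $(+,+,+)$, $(-,-,+)$ and, if $n\geq3$, $(+,-,-)$. The only one with support $\overline{\cO_3}$ has the sign $+$.
\end{prop}

\begin{preu}
A single row reduces to the trivial diagram if and only if its sign is $+$. The diagram of $\cO_1$ is a $0$-root, since $\eps=0$, $\varphi=1$ and $z=2$. The diagram of $\cO_3$ is not a $0$-root, and $R_1R_0$ turns it into a single row with the same sign.

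Consider $\cO_2$ for $n=2$. If the first two signs differ, the diagram is a $0$-root. If they agree, it is not, and it reduces to a single box carrying the last sign.

Consider $\cO_2$ for $n\geq3$. The diagram is never a $0$-root. If the last two signs agree, $R_0R_1R_0$ leaves a single row carrying the first sign. If they differ, $R_1R_0$ gives the diagram of $\cO_2$ for $n-1$, with the same signs. We conclude by induction.
\end{preu}

This matches the dual graph of the fiber above $\cO_2$ found in \cite{LP}, which has a central vertex, two branches of length $n-2$ and two branches of length $1$. Exchanging the branches in each pair produces two non-trivial characters, the first of which is absent for $n=2$.

\begin{exem}
For $\osp(5,4)$ the five simple summands of $\pi_*\C$ are
$$(010101010)^+,\qquad(01010)^+(101)^+(0)^+,\qquad(01010)^-(101)^-(0)^+,$$
$$(01010)^+(01,10),\qquad(010,010)\,(1,1)\,(0)^+.$$
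\end{exem}

\end{document}
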